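# Optimal Guessing Strategies in a Quantum Card Game with Any Number of Cards

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deck of $N$ qubit states, equally spaced on a great circle, is shuffled. Alice is dealt one card and Bob the rest, and both try to name Alice's card. We obtain Bob's optimal success probability in closed form for every $N$, and show that he beats Alice if and only if $3\le N\le6$. For every $N\ge3$, a collective measurement is strictly better than separate measurements, however many adaptive rounds are used. For three cards, the best one-by-one strategy succeeds with probability $(5+2\sqrt3)/12$, and the optimum over all separate strategies lies between $0.7192$ and $0.7301$. The upper bound comes from a sharp inequality for local measurements on two qubits. The same method confines the local optimum for the Peres–Wootters double trine to $[0.9446,\,0.9644]$, improving both ends of the known range.

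## I. Introduction

Peres and Wootters [1] asked whether two unentangled qubits can reveal more to a joint measurement than to local operations and classical communication (LOCC). Their example was the double trine, two copies of one of three symmetric qubit states. Its optimal identification probability is $\frac12+\frac{\sqrt2}3\approx0.9714$, and a separable measurement attains it [2,3]. Chitambar and Hsieh [3] showed that one-way protocols reach exactly $\frac12+\frac{\sqrt3}4\approx0.9330$ and that a two-way protocol reaches $0.9353$. They also proved that LOCC stays a nonzero distance below the collective value (see also [4]), but gave no size for this gap. Explicit gaps are known for other problems [5,6], and the semidefinite bounds of [7] cover one round of communication.

Chou and Hsu [8] used a card game to ask which part of a composite system is the better witness. One trine state goes to Alice, the other two go to Bob in random order, and both guess Alice's card. With Stern–Gerlach measurements they found success probabilities $0.6220$ for Alice and $0.6748$ for Bob. A numerical search over real orthonormal bases gave $(3+\sqrt2)/6\approx0.7357$ for Bob's collective measurement. They concluded that Bob beats Alice and that he does best by measuring collectively. Here we decide both statements for decks of every size, with no restriction to projective measurements.

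Let $N\ge3$, $n=N-1$ and $\omega=e^{2\pi i/N}$. The cards are

$$|\psi_k\rangle=\frac{|0\rangle-\omega^k|1\rangle}{\sqrt2},\qquad \psi_k=|\psi_k\rangle\langle\psi_k|,\qquad k=0,\dots,n .$$

For $N=3$ this is the deck of [8] in another basis. After the deal the state is $\frac1N\sum_k\psi_k\otimes\rho_k$, where

$$\rho_k=\frac1{n!}\sum_{\pi}\psi_{\pi_1}\otimes\cdots\otimes\psi_{\pi_n}=V^k\rho_0V^{-k},\qquad V=\mathrm{diag}(1,\omega)^{\otimes n},\tag{1}$$

and $\pi$ runs over the orderings of the labels other than $k$. If Bob uses the generalized measurement (POVM) $\{E_k\}$, he succeeds with probability $\frac1N\sum_k\mathrm{Tr}\,\rho_kE_k$.

We distinguish three optima for Bob.

- $P_{\rm seq}(N)$: he measures the cards one by one, each only once, adapting to earlier outcomes.
- $P_{\rm LOCC}(N)$: he acts on one card at a time, but may measure weakly and return to a card as often as he likes. This is the supremum over all finite protocols, so it also covers their limits [9].
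- $P_{\rm coll}(N)$: he may use any POVM.

## II. The optimal strategies for Alice

Alice's problem is a standard one [10]. For any POVM, $\sum_k\mathrm{Tr}\,\psi_kE_k\le\sum_k\mathrm{Tr}\,E_k=2$, with equality for $E_k=2\psi_k/N$. Hence

$$P_{\rm Alice}(N)=2/N.\tag{2}$$

For three cards this is $2/3$, above the Stern–Gerlach value of [8]. We always compare Bob with this fully optimized Alice.

## III. The optimal strategies for Bob

### A. Separate measurements as trees

Take $N=3$. Refine each local operation so that every outcome has a single Kraus operator, which can only help Bob. Each node of a protocol then has an accumulated POVM element $p\,A\otimes B$, with $A,B\ge0$ and $\mathrm{Tr}A=\mathrm{Tr}B=2$. The weight $p$ is the probability of the node for a maximally mixed input. We write $\mathbb E$ for averages with these weights, taken over the leaves unless stated otherwise.

All cards have $\langle\sigma_z\rangle=0$, so only $u=\langle1|A|0\rangle$ and $v=\langle1|B|0\rangle$ matter. We may therefore replace $A$ and $B$ by $A(u)$ and $A(v)$, where

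$$A(u)=I+u|1\rangle\langle0|+\bar u|0\rangle\langle1|,\qquad |u|\le1 .$$

The elements of the children of a node add up to the element of the node. Thus $(u,v)$ starts at $(0,0)$, and each step replaces one coordinate by a random point of the unit disc with the same mean. We call such a finite process a *tree*. It is a bi-martingale in the sense of Aumann and Hart [11].

Conversely, every tree is a protocol. If $|u|<1$, the split $u=\sum_jp_ju_j$ is implemented by the Kraus operators $[p_jA(u_j)]^{1/2}A(u)^{-1/2}$. If $|u|=1$, no nontrivial split exists.

Define

$$Z_\kappa=u+v+\kappa\,\bar u\bar v,\qquad h(z)=\max_{k=0,1,2}\mathrm{Re}(\omega^{-k}z).$$

From $\mathrm{Tr}\,\psi_lA(u)=1-\mathrm{Re}(\omega^{-l}u)$ we find

$$\mathrm{Tr}\,\rho_k\,A(u)\otimes A(v)=1-\tfrac14\mathrm{Re}(u\bar v)+\tfrac12\mathrm{Re}(\omega^{-k}Z_1).\tag{3}$$

For the double trine, written as $(I-\psi_k)^{\otimes2}$, the same trace is

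$$1+\tfrac12\mathrm{Re}(u\bar v)+\mathrm{Re}(\omega^{-k}Z_{1/2}).$$

No step changes the mean of $u\bar v$, so $\mathbb E\,u\bar v=0$. With the best guess at each leaf, a tree therefore has success probabilities

$$P_{\rm cards}=\tfrac13+\tfrac16\,\mathbb E\,h(Z_1),\qquad P_{\rm double}=\tfrac13+\tfrac13\,\mathbb E\,h(Z_{1/2}).\tag{4}$$

The function $h(Z_\kappa)$ is convex in $u$ and in $v$ separately. Further splitting never hurts, so we may assume $|u|=|v|=1$ at the leaves.

### B. Measuring the cards one by one

Refine the first measurement so that $u=e^{2i\alpha}$. Then

$$Z_1=u+2e^{-i\alpha}\,\mathrm{Re}(ve^{i\alpha}).$$

Given $u$, the last factor lies in $[-1,1]$ and has mean zero. By convexity, the conditional mean of $h(Z_1)$ is at most

$$\tfrac12h(u+2e^{-i\alpha})+\tfrac12h(u-2e^{-i\alpha}).$$

Let $j$ and $k$ be the maximizing labels in these two terms. If $j=k$, the expression is at most $1$. Otherwise it is at most

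$$\tfrac12|\omega^j+\omega^k|+|\omega^j-\omega^k|=\tfrac12+\sqrt3 .$$

Equality holds if $u=-\omega^l$ with weights $1/3$, followed by $v=\pm i\omega^l$ with weights $1/2$. In physical terms, Bob applies Alice's POVM to one card and then tests the other card between the two remaining labels. Hence

$$P_{\rm seq}(3)=\frac{5+2\sqrt3}{12}\approx0.7053.\tag{5}$$

One-by-one measurements also beat Alice when $N=4$. Bob makes three projective measurements, with outcomes $u=\pm1$, then $v=\pm i$, then $w=\pm(u-v)/\sqrt2$.

By the reflection symmetries of the deck it suffices to take $u=1$ and $v=i$. For the cards $l=0,1,2,3$, the numbers $\mathrm{Tr}\,\psi_lA(\cdot)$ for the three outcomes are

$$(0,1,2,1),\qquad(1,0,1,2),\qquad(1-\delta,1+\delta,1+\delta,1-\delta),$$

where $\delta=\pm1/\sqrt2$. Averaging their products over the six orderings gives $\frac43+\delta$ if card $0$ is missing and $\frac43-\delta$ if card $1$ is missing. Bob guesses according to the sign of $\delta$, so

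$$P_{\rm seq}(4)\ge\frac13+\frac{\sqrt2}8>\frac12 .\tag{6}$$

### C. Returning to a card

Let $N=3$ again. Alternating weak measurements were proposed in [1], and our first step has the same form as that of [3]. Consider the following tree.

1. Split $u=0$ into $-\omega^l/2$, $l=0,1,2$, with equal weights. By rotation symmetry we follow only $u=-1/2$.
2. Split $v=0$ into $\pm7i/(6\sqrt3)$ with equal weights. By conjugation symmetry we follow only the upper sign.
3. Split $u=-1/2$ into $u_1=(-13+3\sqrt3\,i)/14$ with weight $7/10$ and $u_2=e^{-i\pi/3}$ with weight $3/10$. Both have modulus one.
4. Measure the second card so as to decide optimally between labels $1,2$ after $u_1$, and between labels $2,0$ after $u_2$.

To evaluate the last step, write a real affine function as $f(v)=d+\mathrm{Re}(\bar wv)=\mathrm{Tr}\,FA(v)$, where $F=\frac12(dI+w|1\rangle\langle0|+\bar w|0\rangle\langle1|)$. Helstrom's measurement [10] makes the mean of $|f|$ equal to the trace norm of $A(v)^{1/2}FA(v)^{1/2}$. For $|d|\le|w|$ this norm is

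$$\sqrt{f(v)^2+(|w|^2-d^2)(1-|v|^2)} .$$

The better of the labels $1,2$ scores $-\frac12\mathrm{Re}Z_\kappa+\frac{\sqrt3}2|\mathrm{Im}Z_\kappa|$, and $\mathrm{Im}Z_\kappa=\mathrm{Im}\,u+\mathrm{Im}[(1-\kappa u)v]$. For $|u|=1$ the last step is therefore worth

$$g=-\tfrac12\mathrm{Re}Z_\kappa+\tfrac{\sqrt3}2\sqrt{(\mathrm{Im}Z_\kappa)^2+(\kappa-\mathrm{Re}\,u)^2(1-|v|^2)} .$$

This applies directly to $u_1$. For $u_2$ we first multiply both coordinates by $\omega^{-1}$, which sends $u_2$ to $-1$. The two values are

$$g_1=\frac{13}{28}+\frac\kappa8+\sqrt{\Big(\frac{19}{21}+\frac{13\kappa}{24}\Big)^2+\frac{59}{144}\Big(\kappa+\frac{13}{14}\Big)^2},$$

$$g_2=\frac12-\frac{7(1-\kappa)}{24}+\frac{(1+\kappa)\sqrt{285}}{24}.$$

Thus this tree achieves

$$\mathbb E\,h(Z_\kappa)\ge\tfrac7{10}g_1+\tfrac3{10}g_2>\begin{cases}2.3156,&\kappa=1,\\ 1.8340,&\kappa=1/2.\end{cases}\tag{7}$$

### D. A bound for any number of rounds

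A function that is convex in each coordinate separately cannot decrease in mean along a tree. This principle is classical [11,12], and the task is to find a suitable function. We take

$$G(u,v)=\Phi(|u|,|v|)-\mathrm{Re}[uv(u+v)],\qquad \Phi(a,b)=\frac{(a+b)^3+|a-b|^3}{6}.$$

Checking the cases $a\le b$ and $a\ge b$ gives

$$\Phi(a,b)=a^2b+\tfrac13b^3+\tfrac13(a-b)_+^3,$$

where $t_+=\max(t,0)$. Therefore

$$G=\Big[|v||u|^2-\mathrm{Re}(vu^2)\Big]+\tfrac13(|u|-|v|)_+^3+\Big[\tfrac13|v|^3-\mathrm{Re}(v^2u)\Big].$$

Fix $v$. The first term is a nonnegative quadratic form in $u$, the second is a nondecreasing convex function of $|u|$, and the third is affine. So $G$ is convex in $u$, and by symmetry it is convex in $v$.

It follows that $\mathbb E\,G\ge G(0,0)=0$. Since $\Phi\le4/3$ on $[0,1]^2$, every tree obeys

$$\boxed{\ \mathbb E\,\mathrm{Re}[uv(u+v)]\le\tfrac43\ }\tag{8}$$

The constant in (8) is the best possible. Fix an integer $J\ge1$, and put $r_{-1}=0$ and $r_j=\min(j/J,1)$ for $j\ge0$. Move the two coordinates alternately in steps $j=1,\dots,J+1$. At step $j$, split the active coordinate into the two ends of a chord of the circle of radius $r_j$. Choose the direction of the chord so that the squared increment times the other coordinate is real and nonnegative. This raises the left side of (8) by $r_{j-1}(r_j^2-r_{j-2}^2)$, and these gains add up to $\frac43-\frac1{3J^2}$.

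At the leaves, where $|u|=|v|=1$, we have

$$|Z_\kappa|^2=2+\kappa^2+2\,\mathrm{Re}(u\bar v)+2\kappa\,\mathrm{Re}[uv(u+v)].$$

Using $h(z)\le|z|$, the Cauchy–Schwarz inequality and (8), we get

$$\mathbb E\,h(Z_\kappa)\le\sqrt{2+\kappa^2+8\kappa/3}\qquad(\kappa\ge0).$$

Together with (4) and (7), this proves

$$0.7192<P_{\rm LOCC}(3)\le\frac{6+\sqrt{51}}{18}<0.7301,\tag{9}$$

$$0.9446<P_{\rm LOCC}(\text{double trine})\le\frac{6+\sqrt{129}}{18}<0.9644 .\tag{10}$$

Separability alone cannot give these bounds. The six product operators $\frac16A(\omega^ke^{\pm i\pi/4})\otimes A(\omega^ke^{\mp i\pi/4})$ form Wootters' POVM [2]. For it the left side of (8) equals $\sqrt2$, and (3) gives the success probability $(3+\sqrt2)/6$.

### E. Measuring the cards collectively

Now let $N$ be arbitrary. Label the computational basis by the set $X\subseteq\{1,\dots,n\}$ of positions that carry a $1$. Suppose $|X\setminus Y|=r$ and $|Y\setminus X|=r+q$ with $q\ge0$. By (1), $\langle X|\rho_0|Y\rangle=2^{-n}\gamma_{qr}$, where $\gamma_{qr}$ is the average of

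$$\prod_{l\in S}(-\omega^{-l})\prod_{l\in S'}(-\omega^l)$$

over disjoint sets $S,S'\subseteq\{1,\dots,n\}$ of sizes $r+q$ and $r$.

These averages are generated by

$$\prod_{l=1}^n(1+\xi\eta-\xi\omega^{-l}-\eta\omega^l)=\prod_{l=1}^n(1-\xi\omega^{-l})(1-\eta\omega^l)=\sum_{i,j=0}^n\xi^i\eta^j .$$

Keep the terms with $i-j=q$ and put $z=\xi\eta$. Then

$$\sum_r\frac{n!\;\gamma_{qr}\,z^r(1+z)^{n-q-2r}}{(r+q)!\,r!\,(n-q-2r)!}=\sum_{j=0}^{n-q}z^j=\sum_r(-1)^r\binom{n-q-r}{r}z^r(1+z)^{n-q-2r}.$$

The last equality holds because both sides, indexed by $m=n-q$, obey $f_m=(1+z)f_{m-1}-zf_{m-2}$ with $f_0=1$ and $f_1=1+z$. The polynomials $z^r(1+z)^{n-q-2r}$ are linearly independent, so

$$\langle X|\rho_0|Y\rangle=2^{-n}(-1)^r\binom n{r+q}^{-1}.\tag{11}$$

By Euler's beta integral, for $|X|\le|Y|$ this can be written

$$\langle X|\rho_0|Y\rangle=\frac N{2^n}\int_0^1\langle X|K_t^{\otimes n}|Y\rangle\,dt,\qquad K_t=\begin{pmatrix}1-t&t\\t-1&1-t\end{pmatrix}.\tag{12}$$

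Next we pass to the total-spin basis $|s,x,\alpha\rangle$. The spin is $n/2-s$, the number of ones is $x\in\{s,\dots,n-s\}$, and $\alpha$ takes $d_s=\binom ns-\binom n{s-1}$ values. Since $\rho_0$ commutes with permutations of the qubits, it is block diagonal in $(s,\alpha)$, with entries $\lambda_s(x,y)$ independent of $\alpha$.

For one value of $\alpha$, the basis vector is a product of $s$ singlets and the symmetric state of $m=n-2s$ qubits with $x-s$ ones. In (12) each singlet contributes $\det K_t=1-t$. For $y=x+q$ with $q\ge0$ we obtain

$$\lambda_s(x,y)=\frac N{2^n}\sqrt{\frac{\binom m{x-s}}{\binom m{y-s}}}\ \sum_r(-1)^r\binom{x-s}r\binom{n-s-x}{r+q}\int_0^1t^{r+q}(1-t)^{n-s-r-q}dt .$$

The sum over $r$ equals

$$\frac{(n-s-x)!\,x!}{(N-s)!}\sum_r(-1)^r\binom{x-s}r\binom{n-s-q-r}{x}=\frac{(n-s-x)!\,x!}{(N-s)!}\binom{n-y}s,$$

by $x-s$ applications of Pascal's rule. Hence, for $x\le y$,

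$$\lambda_s(x,y)=\binom Ns\frac{x!\,(n-y)!}{2^n\,n!}\,c_s(x,y),\qquad c_s(x,y)=\sqrt{\frac{(y-s)!\,(n-s-x)!}{(x-s)!\,(n-s-y)!}},\tag{13}$$

and $\lambda_s(y,x)=\lambda_s(x,y)$. Although the signs in (11) alternate, every entry of every spin block is strictly positive.

Symmetric states with nonnegative entries were treated in [13], and we recall the short argument. Given a POVM, put $M=\sum_kV^{-k}E_kV^k$. Its success probability is $\frac1N\mathrm{Tr}\,\rho_0M$. The basis vectors are eigenvectors of $V$, so $M$ has unit diagonal. Since $M\ge0$, all its entries have modulus at most one. Thus $\mathrm{Tr}\,\rho_0M$ is at most the sum of the entries of $\rho_0$, with equality exactly when

$$\langle s,x,\alpha|M|s,y,\alpha\rangle=1\quad\text{for all }s,x,y,\alpha .\tag{14}$$

This condition is met by

$$E_k=\frac1N\sum_{s,\alpha}\sum_{x,y}\omega^{k(x-y)}|s,x,\alpha\rangle\langle s,y,\alpha| ,$$

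which is a POVM because $|x-y|<N$. So Bob should measure the total spin and then the phase. With $D_s=d_s\binom Ns=\binom ns^2-\binom n{s-1}^2$, the optimum is

$$\boxed{\,P_{\rm coll}(N)=\frac1{2^n\,N!}\sum_{s=0}^{\lfloor n/2\rfloor}D_s\sum_{s\le x\le y\le n-s}(2-\delta_{xy})\,x!\,(n-y)!\;c_s(x,y)\,}\tag{15}$$

Table I lists the first values. The case $N=3$ confirms that the number found numerically in [8] is optimal among all POVMs. Bob beats Alice for $N=3,4,5,6$ and loses for $N=7$.

### F. Larger decks

To treat all $N\ge8$, write (15) as

$$NP_{\rm coll}=1+2\sum_{q=1}^nT_q,\qquad T_q=\sum_{s,x}W_{sx}\,c_s(x,x+q),\qquad W_{sx}=\frac{D_s\,x!\,(n-q-x)!}{2^n\,n!}.$$

The number $c_s(x,x+q)$ is the matrix element of $L^q$, where $L=\sum_i|1\rangle\langle0|_i$. So (11) gives

$$\sum_{s,x}W_{sx}\,c_s(x,x+q)^2=\mathrm{Tr}\,\rho_0L^q=q!\,2^{-q}.$$

For fixed $x$, the label $s$ runs up to $\mu=\min(x,n-q-x)$, and the sum of the $D_s$ telescopes to $\binom n\mu^2$. Hence

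$$\sum_{s,x}W_{sx}=\frac{B_q}{q!},\qquad B_q=2^{-n}\sum_{x=0}^{n-q}\binom n\mu\binom{n-\mu}q^{-1}.$$

The Cauchy–Schwarz inequality gives $T_q^2\le2^{-q}B_q$. Applying it again to the sum over $q$ yields

$$NP_{\rm coll}<1+2\sqrt{S_n},\qquad S_n=\sum_{q=1}^nB_q=2^{-n}\sum_{0\le\mu<n/2}\binom n\mu\beta_\mu .\tag{16}$$

Here, with $\nu=n-\mu$,

$$\beta_\mu=2\sum_{q=1}^{\nu-\mu-1}\binom\nu q^{-1}+\binom\nu{\nu-\mu}^{-1}.$$

It remains to check that $S_n<1/4$ for $n\ge7$. The first three cases are

$$2^7S_7=\tfrac{197}{105}+\tfrac{91}{15}+\tfrac{147}{10}+\tfrac{35}4<32,$$

$$2^8S_8=\tfrac{61}{35}+\tfrac{88}{15}+\tfrac{266}{15}+28<64,$$

$$2^9S_9=\tfrac{103}{63}+\tfrac{1557}{280}+\tfrac{684}{35}+\tfrac{217}5+\tfrac{126}5<128 .$$

Now let $n\ge10$. For $\nu\ge8$,

$$\tau_\nu\equiv2\sum_{q=1}^{\nu-2}\binom\nu q^{-1}\le\frac2\nu+\frac4{\binom\nu2}+\frac{2(\nu-5)}{\binom\nu3}\le\frac12,$$

since the middle bound equals $1/2$ at $\nu=8$ and decreases afterwards.

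If $\mu\ge2$ and $\nu\ge8$, then $\beta_\mu\le\tau_\nu\le1/2$. The only smaller values of $\nu$ are $6$ and $7$. There $\nu-\mu$ is at most $2$ and $4$ respectively, so $\beta_\mu$ is at most $2/5$ and $7/15$.

Finally, $\beta_0=\tau_n+1+2/n$ and $\beta_1=\tau_{n-1}+1/(n-1)$. Their contribution to $2^nS_n$ exceeds $\frac12\big[\binom n0+\binom n1\big]$ by less than $3$. This excess is absorbed as follows.

- For even $n$, we have $\frac12\sum_{\mu<n/2}\binom n\mu=2^{n-2}-\frac14\binom n{n/2}<2^{n-2}-3$.
- For odd $n$, this half-sum equals $2^{n-2}$. But the term $\mu=(n-1)/2$ has $\beta_\mu=1/\nu\le1/6$, which saves at least $\frac13\binom n\mu>3$.

Thus $S_n<1/4$ for all $n\ge7$. With Table I, we conclude that

$$P_{\rm coll}>P_{\rm Alice}\ \text{ for }3\le N\le6,\qquad P_{\rm coll}<P_{\rm Alice}\ \text{ for }N\ge7 .\tag{17}$$

Moreover, $\tau_\nu=O(1/\nu)$ gives $S_n=O(1/n)$, so $NP_{\rm coll}=1+O(N^{-1/2})$.

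### G. Collective against separate measurements

For $N=3$, Eq. (9) shows that separate measurements fall short of the collective optimum. Let $N\ge4$, and suppose that some separable POVM attains (15).

Delete the $\sigma_z$ component of every one-qubit factor. This map is linear, preserves positivity and the identity, and changes no outcome probability. Then average the POVM over permutations of the qubits. The result is still optimal. Its operator $M$ is a permutation-invariant combination of products of $I$, $|0\rangle\langle1|$ and $|1\rangle\langle0|$. Hence $\langle X|M|Y\rangle$ depends only on the pair $(|X\setminus Y|,|Y\setminus X|)$.

Let $m_0$ and $m_1$ be its values at $(0,1)$ and $(1,2)$. Condition (14) for $(s,x,y)=(0,0,1)$, $(1,1,2)$ and $(0,1,2)$ reads

$$\sqrt n\,m_0=1,\qquad \sqrt{n-2}\,(m_0-m_1)=1,\qquad \sqrt{2(n-1)}\,\Big(m_0+\frac{n-2}2m_1\Big)=1 .$$

Eliminating $m_0$ and $m_1$ gives $\sqrt n+\sqrt{n-2}=\sqrt{2(n-1)}$, that is, $n(n-2)=0$. This contradicts $n\ge3$.

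The separable POVMs with $N$ outcomes form a compact set that contains every LOCC measurement. Therefore

$$P_{\rm LOCC}(N)<P_{\rm coll}(N)\qquad\text{for every }N\ge3 .\tag{18}$$

## IV. Conclusion

The two conclusions of Chou and Hsu behave differently as the deck grows. Collective measurement remains strictly the best choice for Bob at every size, and its value is given by (15). His advantage over Alice lasts only up to six cards. From seven cards on, her one card is worth more than all the others together, and the ratio of his success probability to hers tends to $1/2$.

For three cards the options are strictly ordered:

$$P_{\rm Alice}<P_{\rm seq}<P_{\rm LOCC}<P_{\rm coll}.$$

The protocol of Sec. III C and inequality (8) also apply to the double trine. They lower the local error probability from the $6.47\%$ of [3] to below $5.54\%$. They also show that no number of rounds can bring it below $3.56\%$, against $2.86\%$ for a joint measurement. To our knowledge this is the first explicit lower bound on that gap.

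Two questions remain open. Although (8) is sharp, we have not determined the exact LOCC optima within (9) and (10). Also, separate measurements beat Alice for $N=3,4$ and cannot do so for $N\ge7$, but we have not decided the cases $N=5,6$.

**Table I.** Optimal success probabilities from Eqs. (2) and (15).

| $N$ | $NP_{\rm coll}$ | $P_{\rm coll}$ | $P_{\rm Alice}$ |
|---|---|---|---|
| 3 | $(3+\sqrt2)/2$ | 0.7357 | 0.6667 |
| 4 | $(5+\sqrt3)/3$ | 0.5610 | 0.5000 |
| 5 | $(25+5\sqrt2+\sqrt6)/16$ | 0.4315 | 0.4000 |
| 6 | $(113+2\sqrt2+20\sqrt3+4\sqrt5+2\sqrt{10})/80$ | 0.3453 | 0.3333 |
| 7 | $\frac1{64}\big(2+\frac2{\sqrt6}+\frac2{\sqrt{15}}+\frac1{\sqrt{20}}\big)^2+\frac{1687}{1280}+\frac{7\sqrt6}{96}+\frac{63\sqrt2}{320}$ | 0.2818 | 0.2857 |
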